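# Order-parameter fluctuations in spin glasses: exact results and sharp bounds for arbitrary replica symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picco, Ritort and Sales computed the connected order-parameter fluctuation (OPF) parameters $A_c$, $B_c$ and $G_c$ for one step of replica symmetry breaking (RSB), and argued from simulations that these are the right quantities to study in a field. We compute them for every RSB pattern and determine their exact joint range. The two main results are: 1) Every RSB phase obeying the Ghirlanda–Guerra identities satisfies $(43-62A_c-52B_c)(92A_c+32B_c-13)\ge225$, with equality if and only if the breaking is one-step. This gives the optimal universal bounds $0.11265\ldots\le G_c<13/31$. 2) In the Sherrington–Kirkpatrick model in a field, $G_c$ vanishes throughout the paramagnetic phase and jumps by an explicit amount at the de Almeida–Thouless line, while the disconnected parameters $A$, $B$ and $G$ have no jump.

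## I. INTRODUCTION

Sample-to-sample fluctuations of the overlap were proposed in [1] as a way to locate spin-glass transitions without time-reversal symmetry. Ritort and Sales [2] found that the ratios $G$ and $G_c$ tend to $1/3$ and $13/31$ as $T\to0$ at fixed volume.

Picco, Ritort and Sales [3] (hereafter PRS) studied finite temperatures. For one-step RSB they obtained $A_c$, $B_c$ and $G_c$ as rational functions of the breaking parameter $m$, with extrema $0.187$, $0.316$ and $0.113$ common to all one-step systems. For two or more steps they were left with averages over triangles and squares of replicas, from which they drew no general conclusion. Their preference for connected parameters in the Sherrington–Kirkpatrick (SK) model in a field rested on simulations.

Later numerical work examined these parameters [4,5] and related overlap fluctuations [6,7]. On the rigorous side, the Ghirlanda–Guerra identities [8] imply ultrametricity [9], and the two together determine the overlap array from $P(q)$ [10]. Aronow and Lopatto [11] recently proved these identities for the unperturbed SK model, which gives $G=1/3$ in its glassy phase. The phase boundary, the Parisi measure in a field and the paramagnetic fluctuations are now also under control [12–14]. To our knowledge, none of these works determines which values the connected parameters can take.

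We solve that problem. For any RSB pattern the connected parameters depend on just two numbers, $s$ and $s^*$, whose only constraint is $ss^*\ge1$. One-step RSB is precisely the case of equality. The extrema found by PRS are therefore bounds for all patterns, and one measurable combination separates one-step RSB from every other kind.

Section II gives the definitions and Section III the general result. Sections IV and V treat the SK and $p$-spin models, and Section VI concludes. Three appendices contain the longer proofs.

## II. DEFINITIONS

Let $q_{ab}=N^{-1}\sum_i\sigma_i^a\sigma_i^b$ and $q=q_{12}$. Angular brackets denote thermal averages and a bar denotes the disorder average. Put
$$\chi=\langle(q-\langle q\rangle)^2\rangle,\qquad \chi_4=\langle(q-\langle q\rangle)^4\rangle .$$
The connected parameters are
$$A_c=\frac{\overline{\chi^2}-\overline\chi^{\,2}}{\overline\chi^{\,2}},\qquad B_c=\frac12\Big(3-\frac{\overline{\chi_4}}{\overline\chi^{\,2}}\Big),\qquad G_c=\frac{\overline{\chi^2}-\overline\chi^{\,2}}{\overline{\chi_4}-\overline\chi^{\,2}}. \tag{1}$$
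Replacing $\chi,\chi_4$ by $\langle q^2\rangle,\langle q^4\rangle$ gives $A,B,G$.

All the averages in (1) are expectations of polynomials in finitely many overlaps, so they converge whenever the overlap array converges in law. We write $\mathbb E$ for expectation over the limiting exchangeable array, $P$ for the law of $q_{12}$, and $\mathcal F_n$ for the σ-field of the overlaps among replicas $1,\dots,n$.

By an *RSB phase* we mean such an array in which $P$ is not a point mass and
$$\mathrm{Law}(q_{1,n+1}\mid\mathcal F_n)=\frac1n\Big(P+\sum_{b=2}^n\delta_{q_{1b}}\Big),\qquad q_{12}\ge\min(q_{13},q_{23}). \tag{2}$$
These are the Ghirlanda–Guerra identities and ultrametricity. Every $P$ on $[0,1]$ is realized by a Ruelle cascade satisfying (2) [9]. The breaking is *$k$-step* if $P$ is supported on exactly $k+1$ points.

## III. ARBITRARY REPLICA SYMMETRY BREAKING

Let $x(t)=P((-\infty,t])$ be the Parisi function and $I=\{t:0<x(t)<1\}$. Let $\mu_k$ be the $k$th central moment of $P$. Given $t_1,\dots,t_4\in I$, let $x_1\le x_2\le x_3\le x_4$ be the values $x(t_j)$ in increasing order. For a function $f$ of the two middle values, set
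$$[f]=\int_{I^4}x_1(1-x_4)\,f(x_2,x_3)\,d^4t .$$
Define
$$L=[x_2x_3],\qquad M=[(1-x_2)(1-x_3)],\qquad D=\tfrac16[x_3-x_2],$$
$$s=\frac{L+\frac65D}{\mu_2^2},\qquad s^*=\frac{M+\frac45D}{\mu_2^2}. \tag{3}$$
Here $L,M>0$. The quantity $D\ge0$ vanishes exactly when $x$ is constant on $I$, that is, for one-step RSB.

**Theorem 1.**

(i) *In every RSB phase,*
$$A_c=\frac{24s+39s^*-35}{140},\qquad B_c=\frac{315-138s-93s^*}{280},\qquad G_c=\frac{24s+39s^*-35}{138s+93s^*-35}. \tag{4}$$

(ii) *In every RSB phase,*
$$\sqrt{ss^*}\ \ge\ 1+\Big(1+\frac{2\sqrt6}{5}\Big)\frac{D}{\mu_2^2}. \tag{5}$$
*Moreover, $ss^*=1$ if and only if the breaking is one-step.*

(iii) *Every pair $s,s^*>0$ with $ss^*>1$ is realized by a two-step phase.*

Part (i) is proved in Appendix A, and parts (ii) and (iii) in Appendix B.

For one-step RSB, $x\equiv m$ on $I$, so $s=m/(1-m)$ and $s^*=(1-m)/m$. Then (4) becomes
$$A_c=\frac{39-113m+98m^2}{140\,m(1-m)},\quad B_c=-\frac{3(31-167m+182m^2)}{280\,m(1-m)},\quad G_c=\frac{39-113m+98m^2}{93-221m+266m^2}. \tag{6}$$
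These are the formulas of PRS. Their displayed $B_c$ lacks the minus sign, although their discussion of it agrees with (6).

Solving (4) for $s$ and $s^*$ gives
$$15s=43-62A_c-52B_c,\qquad 15s^*=92A_c+32B_c-13 .$$

**Corollary.** *The pairs $(A_c,B_c)$ that occur in RSB phases are exactly those for which both factors below are positive and*
$$(43-62A_c-52B_c)(92A_c+32B_c-13)\ge225. \tag{7}$$
*Equality holds if and only if the breaking is one-step. Furthermore,*
$$A_c\ge\frac{12\sqrt{26}-35}{140}\simeq0.1871,\qquad B_c\le\frac{315-6\sqrt{1426}}{280}\simeq0.3158,$$
$$g_*\le G_c<\frac{13}{31},\qquad g_*=\frac{14003-2520\sqrt{11}}{50111}\simeq0.11265. \tag{8}$$
*All four constants are optimal. Each of the three non-strict bounds is attained only by one-step RSB, at a single value of $m$.*

*Proof.* The statement about (7) restates Theorem 1. For $a,b>0$ we have $as+bs^*\ge2\sqrt{ab}$, with equality only when $ss^*=1$ and $as=bs^*$. This gives the bounds on $A_c$ and $B_c$, and shows that the denominator of $G_c$ in (4) is positive.

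The inequality $G_c\ge g$ is therefore equivalent to
$$(24-138g)s+(39-93g)s^*\ge35(1-g).$$
At $g=g_*$ both coefficients are positive and $4(24-138g)(39-93g)=35^2(1-g)^2$. Indeed, this equation is $50111g^2-28006g+2519=0$, whose smaller root is $g_*$. The lower bound and its equality case follow as before.

Finally,
$$\frac{13}{31}-G_c=\frac{210\,(5s+3)}{31\,(138s+93s^*-35)}>0, \tag{9}$$
and (6) approaches $13/31$ as $m\to0$. ∎

As an example, a uniform $P$ on $[0,1]$ has $\mu_2=1/12$, $L=M=1/112$ and $D=1/1260$. Hence $s=249/175$, $s^*=241/175$ and $G_c=185/1013$. This value of $G_c$ also occurs in a one-step phase, but $ss^*\simeq1.96$ rules out one-step RSB.

## IV. THE SHERRINGTON–KIRKPATRICK MODEL IN A FIELD

The Gibbs weight is $\exp(\beta H_N+h\sum_i\sigma_i)$. Here $\beta=1/T$, $h>0$ and $H_N=N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$, with independent standard Gaussian $g_{ij}$.

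Let $z$ be standard Gaussian and $Y=h+\beta\sqrt{q_0}\,z$, where $q_0$ is the unique solution of $q_0=E\tanh^2Y$. Set
$$r=E\tanh^4Y,\qquad \rho=1-2q_0+r,\qquad \lambda=1-4q_0+3r<\rho .$$
The de Almeida–Thouless (AT) line is $\beta^2\rho=1$. For $\beta^2\rho<1$ define
$$c_2=\frac{\rho}{1-\beta^2\rho},\qquad c_1=\frac{q_0-r}{(1-\beta^2\rho)(1-\beta^2\lambda)},$$
$$c_0=\frac{1}{(1-\beta^2\lambda)^2}\Big(r-q_0^2+\frac{4\beta^2(q_0-r)^2}{1-\beta^2\rho}\Big). \tag{10}$$

**Theorem 2.** *Off the AT line, the six parameters have limits as $N\to\infty$. These limits behave as follows.*

(a) *If $\beta^2\rho<1$, then $A_c=B_c=G_c=0$, while $A=0$, $B=1$ and $G=c_0/(c_2+2c_1+c_0)>0$.*

(b) *If $\beta^2\rho>1$, then $G=1/3$ and (4) holds with $P$ the Parisi measure. Inequality (7) is strict, and $g_*<G_c<13/31$.*

(c) *As a point of the AT line is approached from either side, $(A,B,G)\to(0,1,1/3)$. From the glassy side, $(A_c,B_c,G_c)$ tends to the one-step values (6) at*
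$$m=\frac{2E[\tanh^2Y\,\mathrm{sech}^4Y]}{E\,\mathrm{sech}^6Y}\in(0,5/8]. \tag{11}$$

(d) *At fixed physical field $h/\beta$, $G_c=13/31-O(T)$ as $T\to0$.*

The proof uses four known results.

- **(R1)** The overlap array converges to an array satisfying (2), with $P$ the Parisi measure [11, Theorems 1.1 and 1.2].

- **(R2)** $P=\delta_{q_0}$ if $\beta^2\rho\le1$, and $P$ is not a point mass otherwise [12]. In the latter case its support is an interval $[q_-,q_+]$, with $P(\{q_+\})>3/8$ and
$$x(t)=\Theta(t):=\frac{E\,\Phi_{yyy}(t,Y_t)^2}{2E\,\Phi_{yy}(t,Y_t)^3}\qquad(q_-\le t<q_+)$$
[13, Theorem 1.1 and its proof]. Here $\Phi_t=-\frac{\beta^2}2(\Phi_{yy}+x\Phi_y^2)$ with $\Phi(1,y)=\log\cosh y$, and $dY_t=\beta^2x\Phi_y\,dt+\beta\,dW_t$ with $Y_0=h$.

- **(R3)** If $\beta^2\rho<1$, then for each $\eta>0$ the probability $\overline{\langle\mathbf 1(|q-q_0|\ge\eta)\rangle}$ is exponentially small in $N$ [14, Secs. 1.3 and 3].

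- **(R4)** At fixed $h/\beta$, the measures $\beta x(t)\,dt$ converge vaguely on $[0,1)$, as $\beta\to\infty$, to $\gamma(t)\,dt$. The function $\gamma$ is nondecreasing and not identically zero [15].

### A. The paramagnetic phase

Appendix C shows that all joint moments of $\sqrt N(q_{ab}-q_0)$ converge to those of
$$\sqrt{c_2}\,z_{ab}+\sqrt{c_1}\,(z_a+z_b)+\sqrt{c_0}\,z_0, \tag{12}$$
where the $z$'s are independent standard Gaussians.

Disjoint pairs of replicas share only $z_0$, which cancels from connected quantities. With $w=c_2+2c_1$ we obtain
$$N\overline\chi\to w,\qquad N^2\overline{\chi^2}\to w^2,\qquad N^2\overline{\chi_4}\to3w^2 .$$
Thus $A_c,B_c,G_c\to0$.

Expanding $q^2$ around $q_0^2>0$ shows that $N$ times the numerator of $G$ tends to $4q_0^2c_0$. Likewise, $N$ times its denominator tends to $4q_0^2(w+c_0)$. Also $A\to0$ and $B\to1$. This proves (a).

As $\beta^2\rho\uparrow1$ we have $1-\beta^2\lambda\to2\beta^2(q_0-r)>0$. Therefore each of $c_2$, $2c_1$ and $c_0$, multiplied by $1-\beta^2\rho$, tends to $\beta^{-2}$. Hence $G\to1/3$, which is the paramagnetic half of (c).

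### B. The glassy phase

By (R1) and (R2), Theorem 1 applies and the breaking is not one-step. The identities (2) also give the familiar relation
$$\mathbb E\,q_{12}^2q_{34}^2=\tfrac13\mathbb Eq^4+\tfrac23(\mathbb Eq^2)^2 ,$$
so $G=1/3$. This proves (b).

Now approach a point of the AT line. The Parisi functional is continuous and has a unique minimizer [16], so $P\to\delta_{q_0}$ weakly, where $q_0$ is evaluated at the limiting point. Thus $A\to0$ and $B\to1$.

The spatial derivatives of $\Phi$ are bounded and continuous, and vary continuously in the uniform norm with $x\in L^1$ [16]. A change of $\beta$ amounts to a change of time scale. By Gronwall's lemma the diffusion also varies continuously. Consequently $\Theta$ converges uniformly to the continuous function $\Theta_0$ associated with $\delta_{q_0}$.

For that measure, $\Phi(q_0,y)=\log\cosh y+\text{const}$ and $Y_{q_0}$ has the law of $Y$. So $\Theta_0(q_0)$ equals the positive number $m$ in (11).

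Since $P(\{q_+\})>3/8$, we have $q_+\to q_0$. Take a small $\eta>0$ with $\Theta_0(q_0-\eta)>0$. Since $x(q_0-\eta)\to0$, the equality $x=\Theta$ eventually fails at $q_0-\eta$. Hence eventually $q_->q_0-\eta$, and so $q_-\to q_0$.

It follows that $x\to m$ uniformly on $I=[q_-,q_+)$. Also $m\le5/8$, because $x<5/8$ on $I$. We conclude that
$$\frac{\mu_2}{|I|^2}\to m(1-m),\qquad \frac{(L,M,D)}{|I|^4}\to\big(m^3(1-m),\,m(1-m)^3,\,0\big).$$
Thus $s\to m/(1-m)$ and $s^*\to(1-m)/m$, which completes (c).

### C. Low temperatures

Let $\varepsilon=1-\mathbb Eq=\int_0^1x\,dt$. Gaussian integration by parts gives
$$\tfrac\beta2\big(1-\overline{\langle q^2\rangle}\big)=N^{-1}\overline{\langle H_N\rangle}\le N^{-1}\overline{\max H_N}\le\sqrt{\log2}.$$
Since $P$ is supported in $[0,1]$, this yields $\varepsilon\le2T$.

We have $\mu_2\le\mathbb E(1-q)^2\le\varepsilon$. Also $x_1x_3\le\sum_{i<j}x(t_i)x(t_j)$, so
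$$s\mu_2^2\le[x_3]\le6\varepsilon^2 .$$

By (R4) there are $t_0<1$ and $c>0$ with $x(t_0)\ge cT$ for all small $T$. Since $\mathbb Eq\to1$, this implies $\mu_4\ge c'T$ for some $c'>0$.

Appendix A shows that $\mu_4=(s+s^*-1)\mu_2^2$, so $s^*\mu_2^2\ge c'T/2$ for small $T$. Multiply the numerator and denominator of (9) by $\mu_2^2$. The former is $O(T^2)$ and the latter is at least a constant times $T$. This proves (d). ∎

## V. ISING $p$-SPIN MODELS

Result (R1) holds for every mixed even $p$-spin model with exponentially summable coefficients, using $|q_{ab}|$ in zero field [11]. Theorem 1 therefore applies to these models whenever their Parisi measure is not a point mass.

For odd $p$, including the case $p=3$ simulated by PRS, it applies to any limit with nontrivial $P$ under the standard vanishing perturbation that enforces (2) [9].

In either setting, $ss^*-1$ is zero throughout a one-step phase and strictly positive in any phase with further breaking. It is thus an order parameter for the Gardner transition. Evaluating it requires neither $m$ nor the positions of the peaks of $P$.

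## VI. CONCLUSIONS

1. **General formulas.** Equations (3) and (4) give the connected parameters for any Parisi function. Their joint range is the convex region (7), and its boundary is the one-step curve of PRS.

2. **A universal gap.** No RSB phase has $G_c<g_*$. A limiting value below $g_*$, or a violation of (7), excludes a nontrivial $P(q)$ obeying (2), whatever the model.

3. **Connected versus disconnected parameters.** In the SK model in a field, $A$, $B$ and $G$ have no jump at the AT line, and $G$ is already positive in the paramagnet. In contrast, $G_c$ jumps from zero to the value given by (6) and (11). The constant $13/31$, found in [2] at fixed volume, is also the limit when the volume diverges first.

These results concern the infinite-volume limit. They do not describe the critical window around the AT line or the rate at which finite-size crossings converge.

## Appendix A: Computation of the connected moments

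Write $u_{ab}=q_{ab}-\mathbb Eq$ and $T_{k_1k_2\cdots}=\mathbb E\,u_{12}^{k_1}u_{34}^{k_2}\cdots$. Then
$$\overline\chi=\mu_2-T_{11},\qquad \overline{\chi^2}=T_{22}-2T_{211}+T_{1111},$$
$$\overline{\chi_4}=\mu_4-4T_{31}+6T_{211}-3T_{1111}. \tag{A1}$$

**Reduction to a triangle and a square.** This step is the counterpart of Appendix B of PRS. Let $f$ be $\mathcal F_n$-measurable, and let $\psi_{ab}=\psi(q_{ab})$ have mean zero. Applying (2) once and twice gives
$$\mathbb Ef\psi_{1,n+1}=\frac1n\sum_{b=2}^n\mathbb Ef\psi_{1b},\qquad \mathbb Ef\psi_{n+1,n+2}=\frac{2}{n(n+1)}\sum_{a<b\le n}\mathbb Ef\psi_{ab}.$$
In particular,
$$T_{11}=\tfrac13\mu_2,\qquad T_{31}=\tfrac13\mu_4,\qquad T_{22}=\tfrac13\mu_4+\tfrac23\mu_2^2,$$
$$\mathbb Eu_{12}^2u_{23}^2=\tfrac12(\mu_4+\mu_2^2),\qquad \mathbb Eu_{12}u_{23}^3=\tfrac12\mu_4 .$$

Put $\tau=\mathbb Eu_{12}^2u_{13}u_{23}$ and $\kappa=\mathbb Eu_{12}u_{23}u_{34}u_{41}$. The first rule gives
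$$p_1:=\mathbb Eu_{12}^2u_{23}u_{34}=\tfrac16(\mu_4+\mu_2^2)+\tfrac13\tau,$$
$$p_2:=\mathbb Eu_{12}u_{23}^2u_{34}=\tfrac16\mu_4+\tfrac13\tau,\qquad p_3:=\mathbb Eu_{12}u_{23}u_{13}u_{34}=\tfrac23\tau .$$
The second rule gives
$$T_{211}=\tfrac1{10}(T_{31}+T_{22}+4p_1)=\tfrac2{15}(\mu_4+\mu_2^2+\tau),$$
$$p_4:=\mathbb Eu_{12}u_{23}u_{34}u_{56}=\tfrac1{10}(2p_1+p_2+2p_3+\kappa),$$
$$T_{1111}=\tfrac1{21}(3T_{211}+12p_4)=\tfrac1{105}(5\mu_4+4\mu_2^2+16\tau+6\kappa).$$
Substituting in (A1), we find $\overline\chi=\frac23\mu_2$ and
$$105\,\overline{\chi^2}=12\mu_4+46\mu_2^2+(6\kappa-12\tau),$$
$$105\,\overline{\chi_4}=34\mu_4+72\mu_2^2-3(6\kappa-12\tau). \tag{A2}$$

**Use of ultrametricity.** Let $\theta_{ab}(t)=\mathbf 1(q_{ab}>t)$ and $e_{ab}(t)=\theta_{ab}(t)-(1-x(t))$, so that $u_{ab}=\int_Ie_{ab}(t)\,dt$. Define
$$\Lambda(q)=\int_{I^2}x(t\wedge t')\,\mathbf 1(q>t\vee t')\,dt\,dt'.$$
We claim that, for $n\ge2$,
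$$\mathbb E[u_{1,n+1}u_{2,n+1}\mid\mathcal F_n]=\frac1n\Big(\Lambda(q_{12})+\sum_{b=3}^nu_{1b}u_{2b}\Big). \tag{A3}$$
This is a probabilistic form of the multiplication rule for Parisi matrices [17].

Take $t\le t'$, and let primes denote evaluation at $t'$. For $b\ge3$, ultrametricity gives $\theta_{1b}\theta'_{2b}=\theta_{12}\theta'_{2b}$. Hence
$$e_{1b}e'_{2b}=e_{12}\theta'_{2b}-(1-x')e_{1b}.$$
Use this identity with $b=n+1$ and apply (2) to each term. Then use it again for $3\le b\le n$. The result is
$$n\,\mathbb E[e_{1,n+1}e'_{2,n+1}\mid\mathcal F_n]=e_{12}\theta'_{12}+\sum_{b=3}^ne_{1b}e'_{2b}.$$
Here $e_{12}\theta'_{12}=x\theta'_{12}$. The case $t>t'$ is symmetric, and integration proves (A3).

Using (A3) with $n=2$ and $n=3$, we get
$$\tau=\tfrac12\mathbb E[u^2\Lambda],\qquad 6\kappa=\mathbb E\Lambda^2+\mu_4+\mu_2^2, \tag{A4}$$
where $u=u_{12}$ and $\Lambda=\Lambda(q_{12})$.

**The remaining integrals.** Each of $\mu_2^2$, $\mu_4$, $\mathbb E\Lambda^2$ and $\mathbb Eu^2\Lambda$ is an integral over $I^4$. Order the points as $t_1\le\dots\le t_4$, write $e_j=e_{12}(t_j)$ and $\theta_j=\theta_{12}(t_j)$, and average over their assignments to the factors.

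For $i<j$ we have $\mathbb Ee_ie_j=x_i(1-x_j)$. Averaging over the three pairings gives
$$\mu_2^2=\big[\tfrac23x_2(1-x_3)+\tfrac13x_3(1-x_2)\big],\qquad \mathbb E\Lambda^2=\big[\tfrac23x_2+\tfrac13x_3\big].$$
Therefore
$$[x_2(1-x_3)]=\mu_2^2-2D,\qquad [x_3(1-x_2)]=\mu_2^2+4D,\qquad \mathbb E\Lambda^2=L+\mu_2^2 . \tag{A5}$$

On the event $\theta_j=0$, every later $e_k$ equals $-(1-x_k)$. Writing $e_j=x_j-(1-\theta_j)$, we obtain in turn
$$\mathbb Ee_2e_3e_4=x_2(2x_3-1)(1-x_4),$$
$$\mathbb Ee_1e_2e_3e_4=x_1(1-x_4)\{x_2(2x_3-1)+(1-x_2)(1-x_3)\}.$$
Thus
$$\mu_4=L+M+2D-\mu_2^2=(s+s^*-1)\mu_2^2. \tag{A6}$$

In $\mathbb Eu^2\Lambda$, assigning the pair $i<j$ to $\Lambda$ contributes $x_i\,\mathbb E\theta_je_ke_l$, where $k,l$ are the other two indices. For $(i,j)=(1,2)$ this equals $x_1(1-x_4)(x_2x_3+x_3-x_2)$. For each of the other five pairs it equals $x_1x_2x_3(1-x_4)$. Hence $\mathbb Eu^2\Lambda=L+D$.

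Equation (A4) now gives
$$6\kappa-12\tau=\mu_4+2\mu_2^2-5L-6D=\mu_4+(2-5s)\mu_2^2 .$$
Inserting this and (A6) in (A2) yields
$$105\,\overline{\chi^2}=(8s+13s^*+35)\mu_2^2,\qquad 105\,\overline{\chi_4}=(46s+31s^*+35)\mu_2^2 .$$
Together with $\overline\chi=\frac23\mu_2$, these give (4). ∎

## Appendix B: The inequality and its sharpness

**Lemma.** *For every $y\in(0,1)$, $\ [(x_2-y)(x_3-y)]\ge0$.*

*Proof.* Split $I$ into $I_-=\{x\le y\}$ and $I_+=\{x>y\}$. With the values of $x$ again in increasing order, define
$$a_k=\int_{I_-^k}x_1\prod_{j=2}^k(y-x_j)\,d^kt,\qquad b_k=\int_{I_+^k}(1-x_k)\prod_{j=1}^{k-1}(x_j-y)\,d^kt .$$
Configurations with all four points on one side contribute nonnegative amounts. Counting the others gives
$$[(x_2-y)(x_3-y)]\ge4a_3b_1-6a_2b_2+4a_1b_3 . \tag{B1}$$

We claim that $a_2^2\le a_1a_3$. Put $K(v,w)=(v\wedge w)(y-v\vee w)$. If $v,w,w'\in(0,y]$ have ordered values $x_1\le x_2\le x_3$, then
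$$\frac{K(v,w)K(v,w')}{v}\le x_1(y-x_2)(y-x_3).$$
This is an equality when $v$ is the smallest or the middle value. When $v=x_3$, the left side is $x_1x_2(y-x_3)^2/x_3$, and the inequality follows from $x_2\le x_3$.

The Cauchy–Schwarz inequality now gives
$$a_2^2\le\int_{I_-}x(t)\,dt\ \int_{I_-}\frac1{x(t)}\Big(\int_{I_-}K(x(t),x(t'))\,dt'\Big)^2dt\le a_1a_3 .$$
The reflection $x\mapsto1-x$, $y\mapsto1-y$ gives $b_2^2\le b_1b_3$ in the same way. Therefore $4a_3b_1+4a_1b_3\ge8a_2b_2$, and the right side of (B1) is nonnegative. ∎

**Proof of Theorem 1(ii).** Expand the lemma using $x_j-y=(1-y)x_j-y(1-x_j)$. By (A5),
$$(1-y)^2L+y^2M\ge2y(1-y)(\mu_2^2+D).$$
Choosing $y/(1-y)=\sqrt{L/M}$ gives $\sqrt{LM}\ge\mu_2^2+D$. Another application of Cauchy–Schwarz yields
$$\mu_2^2\sqrt{ss^*}=\sqrt{\big(L+\tfrac65D\big)\big(M+\tfrac45D\big)}\ \ge\ \sqrt{LM}+\tfrac{2\sqrt6}5D ,$$
which proves (5). If $ss^*=1$, then $D=0$ and the breaking is one-step. The converse was computed before (6). ∎

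**Proof of Theorem 1(iii).** Let $\pi$ be the image of the measure $x(t)\,dt$ on $I$ under $t\mapsto v=(1-x(t))/x(t)$. With $v_1\le\dots\le v_4$ the ordered variables, the definitions become
$$\mu_2=\int(v\wedge v')\,d\pi^{\otimes2},\qquad L=\int v_1\,d\pi^{\otimes4},$$
$$M=\int v_1v_2v_3\,d\pi^{\otimes4},\qquad 6D=\int v_1(v_3-v_2)\,d\pi^{\otimes4}.$$

Take $\pi=\delta_c+b^{-1/2}\delta_{cb}$ with $c>0$ and $b\ge1$. Multiplying $\pi$ by a constant does not change $s$ or $s^*$. For $b>1$, a small multiple of $\pi$ corresponds to a three-atom $P$ on $[0,1]$.

By scaling,
$$L/\mu_2^2=\ell(b)/c,\qquad M/\mu_2^2=c\,\ell^*(b),\qquad D/\mu_2^2=d(b),$$
where $\ell,\ell^*,d$ are continuous and $\ell,\ell^*>0$. At $b=1$ we have $\ell=\ell^*=1$ and $d=0$. At $c=1$ we have $\mu_2\le4$, $L\ge1$ and $M\ge b$, so $\ell\ell^*\ge b/256$.

Given positive target values with $ss^*>1$, consider
$$\big(s-\tfrac65d(b)\big)_+\big(s^*-\tfrac45d(b)\big)_+-\ell(b)\ell^*(b).$$
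This function is positive at $b=1$ and negative for large $b$, so it vanishes at some $b>1$. Both factors in the first term are positive there. The choice $c=\ell/(s-\frac65d)$ then realizes the target. ∎

## Appendix C: Overlap moments in the paramagnetic phase

The Gaussian form (12) is known at high temperature [18], and the central limit theorem for one overlap is proved up to the AT line in [14]. We need joint moments in that whole region. They follow from (R3) by Talagrand's cavity computation, which we include for completeness.

Write $\nu=\overline{\langle\cdot\rangle}$. For a pair $e=\{a,b\}$ put
$$Q_e=q_e-q_0,\qquad \epsilon_e=\sigma_N^a\sigma_N^b,\qquad Q_e^-=Q_e-\epsilon_e/N .$$
Let $\nu_t$ be the average in which the couplings of the last spin are multiplied by $\sqrt t$, and that spin receives the extra field $\beta\sqrt{(1-t)q_0}\,z$.

For $f$ depending on $n$ replicas, Gaussian integration by parts gives
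$$\partial_t\nu_t(f)=\beta^2\sum_ew_e\,\nu_t(f\epsilon_eQ_e^-). \tag{C1}$$
The nonzero weights are $w_{ab}=1$ for $a<b\le n$, $w_{a,n+1}=-n$ for $a\le n$, and $w_{n+1,n+2}=n(n+1)/2$. In particular, $\nu_t(f)\le C\nu(f)$ for $f\ge0$.

Under $\nu_0$ the last spin is independent of the others, and $\nu_0(\epsilon_e)=q_0$. Moreover,
$$\Gamma_{ee'}:=\nu_0((\epsilon_e-q_0)\epsilon_{e'})=\rho\,\mathbf 1_{e=e'}+(q_0-r)|e\cap e'|+r-q_0^2 .$$

Let $F$ be a monomial of degree $k-1$ in the $Q$'s, and choose $n$ to include two replicas absent from $F$. Put
$$\phi_e=\nu(Q_eF),\qquad f_e=\nu(\partial F/\partial Q_e),\qquad \delta=\nu(|Q_{12}|^{k+1})^{1/(k+1)}+N^{-1/2}.$$

Symmetry among sites gives $\phi_e=\nu((\epsilon_e-q_0)F)$. Expand $F$ to first order around $Q^-$. Expand the leading term to first order in $t$ using (C1), and replace $\nu$ by $\nu_0$ in the $1/N$ term. Then convert the resulting averages of $Q^-$ under $\nu_0$ back to averages of $Q$ under $\nu$.

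By Hölder's inequality, each error in these steps is $O(\delta^{k+1})$. Thus, for $e\subset\{1,\dots,n\}$,
$$\phi_e=\sum_{e'}\Gamma_{ee'}\Big(\frac{f_{e'}}N+\beta^2w_{e'}\phi_{e'}\Big)+O(\delta^{k+1}). \tag{C2}$$

By symmetry among the replicas absent from $F$, there is a unique decomposition $\phi_{ab}=v_{ab}+v_a+v_b+v$ in which $v_{ab}$ and $v_a$ vanish whenever one of their indices is absent from $F$. With $\Sigma=\sum_av_a$, direct summation gives
$$\sum_{e\ni a}w_e\phi_e=\sum_bv_{ab}+\Sigma-2v_a-v,\qquad \sum_ew_e\phi_e=\sum_{a<b}v_{ab}-\Sigma .$$
Up to $O(\delta^{k+1})$, (C2) is therefore the triangular system
$$(1-\beta^2\rho)v_{ab}=\rho f_{ab}/N,$$
$$(1-\beta^2\lambda)v_a=(q_0-r)\sum_b\big(f_{ab}/N+\beta^2v_{ab}\big),$$
$$(1-\beta^2\lambda)v=(r-q_0^2)\sum_{a<b}\big(f_{ab}/N+\beta^2v_{ab}\big)+\beta^2(2q_0+q_0^2-3r)\Sigma .$$
It is invertible because $\beta^2\lambda<\beta^2\rho<1$. Its solution, in terms of the constants (10), is
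$$\nu(Q_eF)=\frac1N\sum_{e'}\big(c_2\mathbf 1_{e=e'}+c_1|e\cap e'|+c_0\big)f_{e'}+O(\delta^{k+1}). \tag{C3}$$

Take $e=\{1,2\}$ and $F=Q_{12}^{k-1}$ with $k$ even. By (R3), for every $\eta>0$,
$$\nu(|Q_{12}|^{k+1})\le\eta\,\nu(Q_{12}^k)+O(e^{-c_\eta N}).$$
For small $\eta$ the first term can be absorbed into the left side of (C3). Induction on even $k$ gives $\nu(Q_{12}^k)=O(N^{-k/2})$, and hence $\delta=O(N^{-1/2})$ for every $k$.

After multiplication by $N^{k/2}$, the error in (C3) tends to zero. What remains is Wick's recursion for the Gaussian array (12), so all joint moments converge. ∎
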